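\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{\mathbb H}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf The Largest Volume of a Domain\\ Fibered by Unit Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connected open sets in $\R^3$ that are continuously fibered by unit circles are studied.
Their volume is proved to be at most $2\pi^2$, which is the volume of the solid horn torus
fibered by Villarceau circles. The bound is deduced from a M\"obius invariant inequality for
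families of pairwise linked circles, and it has sharp analogues in spherical and hyperbolic space.
The least dimension of a Euclidean space containing an open set fibered by unit $n$-spheres
is also determined for every $n$.
\end{abstract}

{\em Keywords:} {\small circle fibration, Villarceau circles, M\"obius geometry, quaternions,
Legendrian knot}

\section{Introduction}

Suppose that a connected open set $U\subset\R^3$ is partitioned into circles of radius $1$,
and that the circle through a point depends continuously on this point.
We then say that $U$ is \emph{fibered by unit circles}.
The basic example is due to Asimov. The Villarceau circles of a torus of revolution with
major radius $1$ are unit circles. When the minor radius runs from $0$ to $1$, the circles of
one handedness fill the interior of a horn torus, which has volume $2\pi^2$.

How large can such a set be? Without continuity there is no restriction: Conway and Croft
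\cite{ConwayCroft} partitioned all of $\R^3$ into unit circles using the axiom of choice, and
Szulkin \cite{Szulkin} gave an explicit partition into circles of varying radii. No continuous
partition of the whole space exists \cite{Cobb}. Asimov, Frick, Harrison and Pegden
\cite{AFHP} proved that the fibers of $U$ are pairwise linked. It follows that $U$ has diameter
at most $4$, so the isodiametric inequality places the largest possible volume between
$2\pi^2\approx 19.7$ and $32\pi/3\approx 33.5$. Asimov began asking about these fibrations
around 1970, see \cite[Section~4]{AFHP}. As far as we recall, the question of the largest volume
is also his, although it is not restated in \cite{AFHP}.

We prove that the answer is $2\pi^2$. Nothing is assumed about the smoothness of the fibration
or the topology of $U$ apart from connectedness. More generally, in Euclidean, spherical and
hyperbolic $3$-space, the largest volume of a connected open set fibered by circles of length
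$2\pi r$ is $2\pi^2r^3$. We also answer Question~1.3 of \cite{AFHP}, on the least dimension in
which fibrations by unit $n$-spheres exist.

The proof has two parts. First, the volume is expressed as the integral of a M\"obius invariant
$2$-form over the family of fibers. Second, this integral is shown to be at most $2\pi$ for every
connected surface of pairwise linked circles, whatever their radii. A larger value would produce
a Legendrian unknot that is forbidden by Bennequin's theorem \cite{Bennequin}.

We use the description of great circle fibrations by distance decreasing maps, and their
deformation to the Hopf fibration, both due to Gluck and Warner \cite{GluckWarner}.
Contact structures were associated with great circle fibrations by Gluck \cite{Gluck}, and with
line fibrations by Harrison \cite{Harrison} and by Becker and Geiges \cite{BeckerGeiges}.
In those papers a smooth fibration fills the whole space, and the contact planes are orthogonal to
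the fibers. Our fibrations are only partial, and a contact form on the whole $3$-sphere is
obtained by averaging over a closed loop of fibers.

The material is arranged in the following way.
Section~\ref{sec:prelim} recalls the necessary facts on M\"obius geometry, quaternions and
contact forms. In Section~\ref{sec:fibrations}, circle fibrations are brought to a normal form
and their volume is computed. The extremal examples are given in Section~\ref{sec:examples}.
Contact forms are constructed from linked circles in Section~\ref{sec:contact}, and they are
applied to closed loops of circles in Section~\ref{sec:loops}.
The main results, Theorems~\ref{th:area} and \ref{th:main}, are proved in
Section~\ref{sec:general}. Spheres of higher dimension are treated in Section~\ref{sec:higher},
and Section~\ref{sec:conclusions} lists the results and some remaining questions.

\section{Preliminaries}
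\label{sec:prelim}

\subsection{Circles in M\"obius geometry}

Let $\H$ be the algebra of quaternions with the basis $1,\ii,\jj,\kk$. We denote by $S^3$ the set of
unit quaternions and by $S^2$ the set of imaginary unit quaternions. On $V=\R\oplus\H$ we use the
Lorentzian product
\[
\ip{X}{Y}=-x_0y_0+\re(x\bar y),\qquad X=(x_0,x),\quad Y=(y_0,y).
\]
A subspace is \emph{spacelike} if the product is positive definite on it. Estimates of
vectors in $V$ always refer to the Euclidean norm.

The points of M\"obius $3$-space are the rays of null vectors with $x_0>0$, see
\cite{HertrichJeromin}. A circle consists of all such rays in $\Pi^\perp$, where $\Pi\subset V$ is a
spacelike $2$-plane. We identify the circle with $\Pi$. If two circles $\Pi,\Pi'$ are disjoint, then
the non-zero subspace $\Pi^\perp\cap\Pi'^\perp$ contains no null vector, so it is definite.

\begin{definition}
Two circles are \emph{linked} if $\Pi^\perp\cap\Pi'^\perp$ is a timelike line, or equivalently
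if $\Pi+\Pi'$ is spacelike of dimension $4$. They are \emph{split} if
$\Pi^\perp\cap\Pi'^\perp$ is spacelike.
\end{definition}

Both conditions are open. A linked pair is M\"obius equivalent to a pair of disjoint great circles.

Let $\Pi$ be oriented, and let $p,q$ be a positive orthonormal basis of $\Pi$. When this basis is
rotated by a variable angle $\varphi$, the $1$-form $\ip{q}{dp}$ changes by $d\varphi$. Hence
\begin{equation}\label{eq:Omega}
\Omega=d\ip{q}{dp}
\end{equation}
is a M\"obius invariant $2$-form on the space of oriented circles.

\begin{definition}
The \emph{M\"obius area} of a locally Lipschitz two-parameter family of circles is the integral
of $|\Omega|$ over this family.
\end{definition}

Rademacher's theorem, the area formula and Stokes' formula for Lipschitz maps will be used freely.

\subsection{Spaces of constant curvature}

Fix $w\in V$ that is either spacelike, or timelike or null with $w_0>0$. Then
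\[
M=\{\xi\in V \mid \ip{\xi}{\xi}=0,\ \xi_0>0,\ \ip{\xi}{w}=-1\},
\]
with the induced metric, is the simply connected $3$-space of constant curvature
$\kappa=-\ip{w}{w}$. If a circle $\Pi$ is contained in $M$, then the component of $w$ in
$\Pi^\perp$ is timelike and future pointing. Write
\begin{equation}\label{eq:w}
w=e/r+m,\qquad e\in\Pi^\perp,\quad \ip{e}{e}=-1,\quad r>0,\quad m\in\Pi,
\end{equation}
and complete $e$ to an orthonormal basis $e,e_1,e_2$ of $\Pi^\perp$. The points of the circle are
\begin{equation}\label{eq:circle}
\xi(\theta)=r(e+e_1\cos\theta+e_2\sin\theta).
\end{equation}
So its length is $2\pi r$. Moreover, $\ip{m}{m}=r^{-2}-\kappa$.

\begin{remark}\rm
Let $o,o'$ be null vectors with $\ip{o}{o'}=-1$, and identify $\R^3$ with their orthogonal
complement. A point $y\in\R^3$ corresponds to the null vector $o+y+\frac12|y|^2o'$. The circle with
center $c$, unit normal $\nu$ and radius $\rho$ has the orthonormal basis
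$p=\nu+(\nu\cdot c)\,o'$, $q=\big(o+c+\frac12(|c|^2-\rho^2)o'\big)/\rho$. Therefore
\begin{equation}\label{eq:euclid}
\ip{q}{dp}=-\frac{\nu\cdot dc}{\rho}.
\end{equation}
\end{remark}

\subsection{Quaternions and great circles}

An oriented plane in $\H$ with a positive orthonormal basis $x,y$ defines two points
$u=y\bar x$ and $v=\bar xy$ of $S^2$. This gives a diffeomorphism of the space of oriented planes
onto $S^2\times S^2$. Its inverse is
\[
P(u,v)=\{z\in\H\mid uz=zv\},\qquad\text{oriented by the bases } z,\,uz.
\]
The points $u,v$ are the self-dual and anti-self-dual parts of $x\wedge y$, and for two planes
\begin{equation}\label{eq:det}
4\det(x,y,x',y')=|v-v'|^2-|u-u'|^2,
\end{equation}
cf.\ \cite{GluckWarner}. The conjugation $z\mapsto\bar z$ replaces $(u,v)$ by $(-v,-u)$.
The rotation $z\mapsto zb$, $b\in S^3$, replaces $(u,v)$ by $(u,\bar bvb)$.
Both maps extend to isometries of $V$.

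The planes $P(u,\ii)$, $u\in S^2$, are called \emph{Hopf planes}. They meet $S^3$ in the fibers
$xe^{\ii\theta}$ of the Hopf map $x\mapsto x\ii\bar x$. For $v\in S^2$, $v\ne-\ii$, put
\[
a(v)=\frac{1-\ii v}{|1-\ii v|}.
\]
Then $\ii\,a(v)=a(v)\,v$ and $a(\ii)=1$. Hence right multiplication by $a(v)$ maps $P(u,\ii)$
isometrically onto $P(u,v)$, preserving the orientation.

\subsection{Contact forms on the $3$-sphere}

A smooth $1$-form $\eta$ on $S^3$ is a \emph{contact form} if $\eta\wedge d\eta$ vanishes nowhere.
The basic example is $\eta_0=\ip{x\ii}{dx}$. We orient $S^2$ so that $d\eta_0$ is the pullback of one
half of the area form under the Hopf map. A contact form is \emph{standard} if a diffeomorphism
of $S^3$ maps its kernel to $\ker\eta_0$. Two classical theorems are needed; see \cite{Geiges} for
both.

\begin{theorem}[Gray]\label{th:gray}
If a $C^1$-continuous path of contact forms on $S^3$ contains a standard form, then all its
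forms are standard.
\end{theorem}

This is usually stated for smooth paths. The contact condition is $C^1$-open, so a continuous path
can be replaced by a piecewise linear one with the same ends.

\begin{theorem}[Bennequin \cite{Bennequin}]\label{th:bennequin}
Let $\eta$ be a standard contact form, and let $\Gamma\subset S^3$ be a smooth unknot tangent to
$\ker\eta$. Let $\Gamma'$ be obtained by pushing $\Gamma$ slightly along a vector field transverse
to $\ker\eta$. Then the linking number of $\Gamma$ and $\Gamma'$, for the orientation
$\eta\wedge d\eta$, is at most $-1$. In particular, it is not zero.
\end{theorem}

\section{Circle fibrations}
\label{sec:fibrations}

\begin{definition}
A \emph{circle fibration} of a non-empty connected open set $U\subset M$ is a partition of $U$ into
circles such that the circle $C(\xi)$ through $\xi$ depends continuously on $\xi\in U$.
Its \emph{base} is the set of all fibers, with the topology induced from the space of circles.
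\end{definition}

For $M=\R^3$, the linking statement of the next lemma is proved in \cite{AFHP}. We give a
different argument, which works for every curvature.

\begin{lemma}\label{lem:linked}
The base $B$ of a circle fibration is a connected topological surface. If all fibers have the same
length, then they are pairwise linked.
\end{lemma}

\begin{proof}
The base is a continuous image of $U$, so it is connected. Take a fiber $C_0$ and a small closed disc
$\Sigma\subset U$ that meets $C_0$ transversally at its center and nowhere else. Every circle in a
small open neighborhood $N$ of $C_0$ meets $\Sigma$ exactly once, at an interior point that depends
continuously on the circle. So $\xi\mapsto C(\xi)$ is a homeomorphism from an open subset of the
interior of $\Sigma$ onto $B\cap N$. Thus $B$ is a surface.

Let all fibers have length $2\pi r$. The space of pairs of distinct points of a connected surface is
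connected. Hence either all pairs of fibers are linked or all are split. Assume the latter.
Let $\Pi_0$ be the plane of $C_0$, and write $w=e/r+m$ for this plane as in \eqref{eq:w}.
If $m=0$, then $r^{-2}=\kappa$, so the timelike vector $w$ is orthogonal to the planes of all fibers,
and no pair is split. Hence $m\neq0$.

Let $\pr$ be the orthogonal projection onto $\Pi_0$. For a fiber $C\ne C_0$ with plane $\Pi$, a
convex combination of points of $C$ is a non-zero null or timelike vector of $\Pi^\perp$. It does not
lie in $\Pi_0^\perp$, since the pair is split. So the convex hull of $\pr(C)$ misses the origin. Its point
$n(C)$ nearest to the origin depends continuously on $C$, and
\begin{equation}\label{eq:separate}
\ip{n(C)}{\xi}>0\qquad\text{for all }\xi\in C.
\end{equation}
The map $\pr:\Sigma\to\Pi_0$ is a local diffeomorphism at the center of $\Sigma$. Choose a loop
$\xi_\tau$ in $\Sigma$ whose projection winds once around the origin. By \eqref{eq:separate},
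the loop $n(C(\xi_\tau))$ also winds once around the origin. Therefore $n(C)$ is a negative multiple of
$m$ for some fiber $C$, and then $\ip{m}{\xi}<0$ on $C$. On the other hand, by \eqref{eq:circle} the mean
value of $\xi$ on $C$ is $re'$, where $e'$ is a future pointing unit timelike vector, and
\[
\ip{m}{re'}=\ip{w}{re'}-\ip{e}{e'}=-1-\ip{e}{e'}\ge0
\]
by the reverse Cauchy--Schwarz inequality. This is a contradiction.
\end{proof}

The projection $V\to\H$ is injective on spacelike subspaces. So it maps every oriented spacelike plane
onto some $P(u,v)$.

\begin{definition}
A set of oriented spacelike planes is \emph{coherent} if any two distinct members are linked and
their projections $P(u,v)$, $P(u',v')$ satisfy $|v-v'|<|u-u'|$.
\end{definition}

For example, the set of all Hopf planes in $\H\subset V$ is coherent.

\begin{remark}\label{rem:graph}\rm
Let $K$ be the union of a set of pairwise linked planes. Any two points of $K$ lie in a common
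spacelike subspace, so
\[
|x_0-y_0|<|x-y|\qquad\text{for distinct }(x_0,x),\,(y_0,y)\in K.
\]
In particular, $K$ is the graph of a $1$-Lipschitz function on a subset of $\H$.
\end{remark}

\begin{lemma}\label{lem:normal}
Let $B$ be a connected topological surface in the space of circles, whose members are pairwise linked.
Possibly after the conjugation of $\H$, the circles can be oriented continuously so that $B$ is
coherent. Then $u$ maps $B$ homeomorphically onto an open subset of $S^2$, and the inverse map
$u\mapsto\Pi(u)$ is locally Lipschitz.
\end{lemma}

\begin{proof}
For linked planes, $\Pi+\Pi'$ projects isomorphically onto $\H$. So the determinant \eqref{eq:det} is
non-zero for any choice of orientations. Fix an oriented member $\Pi_0$, and orient all the other
members so that their determinants with $\Pi_0$ are negative. This orientation is continuous on
$B\setminus\{\Pi_0\}$. It extends continuously to $B$, because a punctured disc is connected.
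The determinant is now a continuous non-zero function on the connected space of pairs of distinct
members, so it has a constant sign. The conjugation changes this sign. We may therefore assume
that it is negative, which means that $B$ is coherent.

Now $u$ is continuous and injective on $B$. By invariance of domain it is a homeomorphism onto an
open set, and $v=f(u)$ for a $1$-Lipschitz map $f$. Locally, the plane $P(u,f(u))$ has a basis that is
Lipschitz in $u$. By Remark~\ref{rem:graph}, its lift to $\Pi(u)$ is Lipschitz too.
\end{proof}

From now on such a surface $B$ is identified with its image in $S^2$, and its M\"obius area is
computed with the parameter $u$. In view of \eqref{eq:euclid}, the next lemma is a form of the
Pappus--Guldin rule.

\begin{lemma}\label{lem:volume}
Consider an injective, locally Lipschitz two-parameter family of pairwise disjoint circles of length
$2\pi r$ in $M$. The volume of their union is $\pi r^3$ times the M\"obius area of the family.
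\end{lemma}

\begin{proof}
It is enough to work over a small disc of parameters. There the vectors $p,q,e,e_1,e_2$ can be chosen
Lipschitz, and \eqref{eq:circle} defines an injective Lipschitz map $\xi$ from a solid torus to $M$.
The vectors
\[
p+\ip{p}{w}\xi,\qquad q+\ip{q}{w}\xi,\qquad r^{-1}\partial_\theta\xi
\]
form an orthonormal basis of $T_\xi M$. Also $\ip{p}{d\xi}=-\ip{dp}{\xi}$ and
$\ip{q}{d\xi}=-\ip{dq}{\xi}$. So, up to a constant sign, the volume form pulls back to
\[
r\,\ip{dp}{\xi}\wedge\ip{dq}{\xi}\wedge d\theta .
\]
This Jacobian does not take both signs. Indeed, where it exists and is non-zero, its sign is the local
degree of $\xi$, and the local degree of an injective continuous map of a connected manifold is
constant. We may therefore integrate over $\theta$ before taking the absolute value.

Write $[z]=\ip{dp}{z}\wedge\ip{dq}{z}$. The integral over $\theta$ equals
$\pi r^3\big([e_1]+[e_2]+2[e]\big)$, whereas \eqref{eq:Omega} gives
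$-\Omega=[e_1]+[e_2]-[e]$. It remains to show that $[e]=\ip{p}{de}\wedge\ip{q}{de}$ vanishes.
Since $\ip{w}{e}=-1/r$ is constant and $\ip{e}{de}=0$, we have $\ip{m}{de}=0$. If $r^{-2}\ne\kappa$,
then $m\ne0$, and this is a linear relation between $\ip{p}{de}$ and $\ip{q}{de}$. If
$r^{-2}=\kappa$, then $e=rw$ is constant. In both cases $[e]=0$.
\end{proof}

\section{Villarceau fibrations}
\label{sec:examples}

The following examples will turn out to be extremal. The second one is Asimov's fibration
\cite[Section~1]{AFHP}, adapted to arbitrary curvature.

\begin{example}\label{ex:hopf}\rm
Let $M$ be the sphere of radius $r$. The Hopf fibration fills $M$ with great circles of length
$2\pi r$, and $\vol M=2\pi^2r^3$.
\end{example}

\begin{example}\label{ex:horn}\rm
Suppose that circles of length $2\pi r$ exist in $M$ and are not great circles. Let $R$ be their
intrinsic radius, so that $2R$ is smaller than the diameter of $M$. We use the Euclidean,
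stereographic or Poincar\'e model of $M$ in $\R^3$. Let $\ell(d)$ be the Euclidean norm of the points
at intrinsic distance $d$ from the origin. For $0\le\tau<R$, define $\rho$ and $\delta$ by
\[
\rho-\delta=\ell(R-\tau),\qquad \rho+\delta=\ell(R+\tau).
\]
Consider the tori of revolution about the vertical axis, centered at the origin, with major radius
$\rho$ and minor radius $\delta$. Their meridian circles are strictly nested, so the tori fill the
interior $U$ of a horn torus. Each torus is fibered by its Villarceau circles of radius $\rho$ with
centers and normals
\[
c=\delta(\cos\varphi,\sin\varphi,0),\qquad
\nu=\frac1\rho\Big(-\delta\sin\varphi,\ \delta\cos\varphi,\ \sqrt{\rho^2-\delta^2}\Big).
\]
Together they form a circle fibration of $U$. Each of these circles has a diameter through the origin,
whose endpoints are at intrinsic distances $R-\tau$ and $R+\tau$ from the origin. So all of them have
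intrinsic radius $R$.

By \eqref{eq:euclid}, $\ip{q}{dp}=-(\delta/\rho)^2d\varphi$. The ratio $\delta/\rho$ increases from $0$ to
$1$, so the M\"obius area is $2\pi$. Lemma~\ref{lem:volume} gives $\vol U=2\pi^2r^3$.
\end{example}

\section{Contact forms defined by linked circles}
\label{sec:contact}

An oriented spacelike plane $\Pi$ with a positive orthonormal basis $p,q$ defines a function, a $1$-form
and a $2$-form on $V$:
\begin{align*}
g_\Pi&=\ip{p}{X}^2+\ip{q}{X}^2,\\
\alpha_\Pi&=\ip{p}{X}\ip{q}{dX}-\ip{q}{X}\ip{p}{dX},\\
\beta_\Pi&=\ip{p}{dX}\wedge\ip{q}{dX}.
\end{align*}
They do not depend on the basis. We call a function $h:\H\to\R$ \emph{admissible} if it is
$1$-Lipschitz, positively homogeneous of degree $1$, and smooth outside the origin.

\begin{lemma}\label{lem:contact}
Let $\mu$ be a probability measure without atoms on a compact coherent set of planes, let $k\ge1$ be an
integer, and let $h$ be admissible. Then the pullback $\eta(\mu,k,h)$ of
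\[
\eta=\int g_\Pi^{\,k}\,\alpha_\Pi\,d\mu(\Pi)
\]
under the map $S^3\to V$, $x\mapsto(h(x),x)$, is a contact form.
\end{lemma}

\begin{proof}
Let $E$ be the radial vector field of $V$, and put $\omega=\int g_\Pi^{\,k}\beta_\Pi\,d\mu$. We have
$\alpha_\Pi=\iota_E\beta_\Pi$ and $d(g_\Pi^{\,k}\alpha_\Pi)=(2k+2)g_\Pi^{\,k}\beta_\Pi$. Hence
\[
\eta\wedge d\eta=(k+1)\,\iota_E(\omega\wedge\omega).
\]
The graph $G$ of $h$ over $\H\setminus\{0\}$ is a cone. The field $E$ is tangent to $G$, and within $G$
it is transverse to the image of $S^3$. So it suffices to show that
\begin{equation}\label{eq:double}
\omega\wedge\omega=\iint g_\Pi^{\,k}\,g_{\Pi'}^{\,k}\;\beta_\Pi\wedge\beta_{\Pi'}\,d\mu(\Pi)\,d\mu(\Pi')
\end{equation}
is a volume form on $G$.

For $\Pi\ne\Pi'$, the $4$-form $\beta_\Pi\wedge\beta_{\Pi'}$ is non-zero, and its kernel is the timelike
line $\Pi^\perp\cap\Pi'^\perp$. The graph of a linear function on $\H$ of norm at most $1$ contains no
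timelike vector, so $\beta_\Pi\wedge\beta_{\Pi'}$ does not vanish on it. These graphs form a connected
family, which contains $\H$ and all tangent spaces of $G$. Orient them by the projection to $\H$.
The form $\beta_\Pi\wedge\beta_{\Pi'}$ is negative on $\H$ by \eqref{eq:det} and coherence. Hence it is
negative on $G$.

Finally, a point $X\in G$ is neither zero nor timelike, so $g_\Pi(X)=0$ for at most one plane of the
set. Since $\mu$ has no atoms, the integrand of \eqref{eq:double} at $X$ is negative for almost all
pairs of planes.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $\Pi_{t,s}$, $(t,s)\in[0,1]\times\R/\Z$, be a continuous family of oriented planes. Suppose that for
each $t$ the loop $s\mapsto\Pi_{t,s}$ is injective with coherent image, and that all $\Pi_{0,s}$ are Hopf
planes. Let $\mu_t$ be the image of the measure $ds$. Then all the forms $\eta(\mu_t,k,h)$ are standard.
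\end{lemma}

\begin{proof}
First scale $h$ to $0$, then decrease $t$ to $0$, and then move $\mu_0$ linearly to the uniform measure on
the set of all Hopf planes. By Lemma~\ref{lem:contact}, this is a continuous path of contact forms.
The last form is invariant under the group $U(2)$ of isometries of $\H$ that commute with right
multiplication by $\ii$. This group is transitive on $S^3$, and the stabilizer of a point contains an
element acting as $-1$ on $\ker\eta_0$ at that point. So the last form is a non-zero constant multiple of
$\eta_0$, and Theorem~\ref{th:gray} applies.
\end{proof}

\section{Loops of linked circles}
\label{sec:loops}

Throughout this section, $\Pi(u)$, $u\in B\subset S^2$, is a coherent family as in
Lemma~\ref{lem:normal}, with projections $P(u,f(u))$. We fix a compact connected domain
$D\subset B$ with smooth non-empty boundary.

\subsection{Deformation to Hopf planes}

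The convex hull of $f(D)$ does not contain $0$. Otherwise $\sum c_jf(u_j)=0$ for at least two
distinct points $u_j$ and some $c_j>0$. By coherence, $f(u_j)\cdot f(u_l)>u_j\cdot u_l$ for $j\ne l$,
which gives $0=|\sum c_jf(u_j)|^2>|\sum c_ju_j|^2$, a contradiction. So after a rotation $z\mapsto zb$ we
may assume that $f\cdot\ii>0$ on $D$.

We will use the elementary inequality
\begin{equation}\label{eq:radial}
\left|\frac{y}{|y|}-\frac{y'}{|y'|}\right|\le\frac{|y-y'|}{\sqrt{|y|\,|y'|}}.
\end{equation}
It shows that for $\tau\ge0$ the map
\[
N_\tau(v)=\frac{v+\tau\ii}{|v+\tau\ii|}
\]
has Lipschitz constant at most $(1+\tau^2)^{-1/2}$ on the hemisphere $v\cdot\ii>0$. We put
$N_\infty\equiv\ii$. For $u\in D$ and $t\in[0,1]$, define $f_t(u)$ and $\Pi_t(u)$ as follows:
\begin{itemize}
\item[(i)] for $t\le1/2$, let $f_t=N_{(1-2t)/(2t)}\circ f$ and $\Pi_t(u)=P(u,f_t(u))\subset\H$;
\item[(ii)] for $t\ge1/2$, let $f_t=f$, and let $\Pi_t(u)$ be the image of $\Pi(u)$ under the map
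$(x_0,x)\mapsto((2t-1)x_0,x)$.
\end{itemize}
This family is continuous in $(t,u)$. It consists of Hopf planes for $t=0$, and $\Pi_1=\Pi$.
For every $t$ it is coherent. In case (i) this follows from \eqref{eq:det}, and in case (ii) from the
fact that the linear map does not decrease $\ip{X}{X}$.

Let $x\in S^3$ be such that $u=x\ii\bar x\in D$. Put
\[
\Phi_t(x)=x\,a(f_t(u))\in P(u,f_t(u)),
\]
and let $X_t(x)$ be the point of $\Pi_t(u)$ that projects to $\Phi_t(x)$. Let $J$ denote the positive
rotation of $\Pi_t(u)$ by a right angle. Define
\[
p_t=X_t/\sqrt{\ip{X_t}{X_t}},\qquad q_t=Jp_t .
\]
The maps $X_t$, $p_t$, $q_t$ are continuous in $(t,x)$. They are also Lipschitz in $x$, uniformly in $t$.
For $X_t$ this follows from Remark~\ref{rem:graph}, and $p_t,q_t$ are obtained from $X_t(x),X_t(x\ii)$ by
orthonormalization.

\begin{definition}
The \emph{action} of a smooth loop $\Lambda\subset S^3$ lying over $D$ is
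\[
A_t(\Lambda)=\oint_\Lambda\ip{q_t}{dp_t}.
\]
\end{definition}

The action is continuous in $t$, because integration by parts gives
\[
A_t-A_{t'}=\oint\ip{q_t-q_{t'}}{dp_t}-\oint\ip{dq_{t'}}{p_t-p_{t'}}.
\]
For $t=0$ we have $p_0=x$ and $q_0=x\ii$, so $A_0(\Lambda)=\oint_\Lambda\eta_0$.

\subsection{Smoothing}

Let $\Delta\subset S^2$ be a smooth closed disc with $\partial\Delta\subset D$. The disc itself need not
lie in $D$. Choose a smooth section $x:\Delta\to S^3$ of the Hopf map. Let $u(s)$, $s\in\R/\Z$, be a
regular positive parametrization of $\partial\Delta$, and write $x(s)=x(u(s))$ and
$\Pi_{t,s}=\Pi_t(u(s))$. The torus
\[
T=\{x(s)e^{\ii\theta}\}\subset S^3
\]
has the coordinates $(s,\theta)$. Since $X_t$ is linear on each Hopf fiber,
$\partial_\theta X_t(s,\theta)=X_t(s,\theta+\pi/2)$. This derivative is continuous and lies in $\Pi_{t,s}$.
With respect to $s$, however, $X_t$ is only Lipschitz.

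\begin{lemma}\label{lem:smoothing}
There are smooth embeddings $\Phi_t^n:T\to S^3$ and admissible functions $h_t^n$, $n=1,2,\dots$, with the
following properties:
\begin{itemize}
\item[(i)] $\Phi_t^n$ and $h_t^n|_{S^3}$ depend continuously on $t\in[0,1]$ in the $C^\infty$ topology,
and $\Phi_0^n$ is the inclusion;
\item[(ii)] the first derivatives of the maps $X_t^n=(h_t^n\circ\Phi_t^n,\Phi_t^n)$ are bounded
independently of $n$ and $t$;
\item[(iii)] $X_t^n\to X_t$ and $\partial_\theta X_t^n\to\partial_\theta X_t$, uniformly in $(t,s,\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with the embeddings. The map $N_{1/n}\circ f_t$ has Lipschitz constant at most
$(1+n^{-2})^{-1/2}<1$. Convolve $s\mapsto N_{1/n}(f_t(u(s)))$ with a smooth probability density
supported in $[-\varepsilon,\varepsilon]$, and normalize the result to unit length. Before normalization
its length is $1-O(\varepsilon)$. Since $u(s)$ is a smooth embedding,
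\[
|u(s+\tau)-u(s'+\tau)|\le(1+O(\varepsilon))\,|u(s)-u(s')|\qquad\text{for }|\tau|\le\varepsilon.
\]
By \eqref{eq:radial}, a sufficiently small $\varepsilon\le1/n$, independent of $t$, gives smooth maps $f_t^n$ with
\[
|f_t^n(s)-f_t^n(s')|\le\lambda_n|u(s)-u(s')|,\qquad\lambda_n<1.
\]
They converge uniformly to $f_t(u(s))$, and $f_0^n\equiv\ii$. Put
$\Phi_t^n(s,\theta)=x(s)e^{\ii\theta}a(f_t^n(s))$. These maps have uniformly bounded first derivatives.
They converge uniformly to $\Phi_t$, together with their $\theta$-derivatives.

For $y=\Phi_t^n(s,\theta)$ we have $u(s)=y\,f_t^n(s)\,\bar y$. For two such points $y,y'$ it follows that
$(1-\lambda_n)|u(s)-u(s')|\le2|y-y'|$. Thus $s$ is a Lipschitz function of $y$, and so is
$x(s)e^{\ii\theta}=y\,a(f_t^n(s))^{-1}$. Having a Lipschitz left inverse, the smooth map $\Phi_t^n$ is an
embedding.

To construct $h_t^n$, let $K_t=\bigcup_s\Pi_{t,s}$ and consider McShane's extension \cite{McShane}
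\[
h_t(z)=\min\{\,y_0+|z-y| \mid (y_0,y)\in K_t\,\},\qquad z\in\H .
\]
By compactness, $|y_0|\le\lambda|y|$ on all $K_t$ for some $\lambda<1$. So the minimum is attained, and
minimizers satisfy $|y|\le2|z|/(1-\lambda)$. The function $h_t$ is $1$-Lipschitz, positively homogeneous,
and continuous in $(t,z)$. By Remark~\ref{rem:graph}, the only minimizer for $z=\Phi_t(s,\theta)$ is
$X_t(s,\theta)$. In particular, $X_t=(h_t\circ\Phi_t,\Phi_t)$ on $T$. Put
\[
h_t^n(z)=\int_{SO(4)}h_t(Qz)\,\chi_n(Q)\,dQ,
\]
where $\chi_n$ are smooth probability densities whose supports shrink to the identity. These functions are
admissible. All the assertions are now clear, except for the uniform convergence of
$\partial_\theta(h_t^n\circ\Phi_t^n)$ to $\partial_\theta(h_t\circ\Phi_t)$.

Let $z=Q\Phi_t^n(s,\theta)$, with $Q$ in the support of $\chi_n$, and let $Y\in\Pi_{t,s'}$ be a minimizer
for $z$. Then the distance between $s'$ and $s$ tends to $0$ as $n\to\infty$, uniformly in all the data.
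Indeed, along a convergent subsequence, $Y$ tends to a minimizer for $\Phi_t(s,\theta)$. This is the
non-zero vector $X_t(s,\theta)$, which lies in no plane of the loop other than $\Pi_{t,s}$.

Now fix a sign, and put
\[
\zeta=\pm Q\,\partial_\theta\Phi_t^n(s,\theta),\qquad
W=(\zeta'_0,\zeta')=\pm\partial_\theta X_t(s',\theta)\in\Pi_{t,s'} .
\]
For $\tau>0$, the point $Y+\tau W$ lies in $K_t$. Using it in the definition of $h_t(z+\tau\zeta)$, we get
\[
\frac{h_t(z+\tau\zeta)-h_t(z)}{\tau}\le\zeta'_0+|\zeta-\zeta'|
=\pm\partial_\theta(h_t\circ\Phi_t)(s,\theta)+o(1),
\]
where $o(1)\to0$ uniformly as $n\to\infty$. Average over $Q$ and let $\tau\to0$. The result is
$\pm\partial_\theta(h_t^n\circ\Phi_t^n)\le\pm\partial_\theta(h_t\circ\Phi_t)+o(1)$ for both signs, which
completes the proof.
\end{proof}

\subsection{The sign of the action}

\begin{lemma}\label{lem:action}
For every smooth closed disc $\Delta\subset S^2$ with $\partial\Delta\subset D$, and every smooth section
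$x:\Delta\to S^3$ of the Hopf map, we have $A_1(x(\partial\Delta))\ge0$.
\end{lemma}

\begin{proof}
Write $A_t=A_t(x(\partial\Delta))$. By Stokes' formula, $A_0$ is one half of the area of $\Delta$, so $A_0>0$.
Assume that $A_1<0$. We will construct an unknot that contradicts Theorem~\ref{th:bennequin}.

\emph{Step 1: the model form on $T$.}
Put $Y_t=JX_t/\ip{X_t}{X_t}$. This map is Lipschitz on $T$, uniformly in $t$. Let $p,q$ be the values of
$p_t,q_t$ at $x(s)$, and write
\[
X_t(s,\theta)=\sqrt{\ip{X_t}{X_t}}\,(p\cos\psi+q\sin\psi),
\]
where $\psi=\psi_t(s,\theta)$ is continuous on $\R/\Z\times\R$ and $\psi_t(s,0)=0$. Then
\[
\ip{Y_t}{dX_t}=d\psi+\ip{q}{dp}.
\]
The map $X_t$ preserves the orientation of the fibers. So, by compactness,
$\ip{Y_t}{\partial_\theta X_t}=\partial_\theta\psi\ge b$ for a constant $b>0$. In particular,
$\psi_t(s,\theta)$ has the sign of $\theta$. Along the graph of any smooth function $\theta=\vartheta(s)$,
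$0\le s\le1$, with $\vartheta(0)=0$, we obtain
\begin{equation}\label{eq:holonomy}
\int\ip{Y_t}{dX_t}=\psi_t(0,\vartheta(1))+A_t .
\end{equation}

\emph{Step 2: approximation by contact forms.}
Let $\mu_t$ be as in Lemma~\ref{lem:standard}. On the set of non-zero vectors that are not timelike,
define a vector field $Z_{t,k}$ by
\[
\ip{Z_{t,k}(X)}{dX}=\frac{\int g_\Pi^{\,k}\,\alpha_\Pi\,d\mu_t}{\int g_\Pi^{\,k+1}\,d\mu_t}.
\]
Take $X=X_t(s,\theta)$. For $s'\ne s$, the space $\Pi_{t,s}+\Pi_{t,s'}$ is Euclidean, and
$X\notin\Pi_{t,s'}$. Hence the ratio $g_{\Pi_{t,s'}}(X)/\ip{X}{X}$ equals $1$ for $s'=s$ and is smaller
than $1$ otherwise. By compactness, outside any fixed neighborhood of $s'=s$ this ratio is at most
$1-2\gamma$ for some $\gamma>0$, while on a smaller fixed neighborhood it is at least $1-\gamma$. So, as
$k\to\infty$, the probability measure proportional to $g_{\Pi_{t,s'}}(X)^k\,ds'$ concentrates at $s$,
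uniformly in $(t,s,\theta)$. For $\Pi=\Pi_{t,s}$ we have $\alpha_\Pi=\ip{JX}{dX}$ and $g_\Pi=\ip{X}{X}$ at the
point $X$. It follows that $Z_{t,k}\circ X_t\to Y_t$ uniformly.

Given a small $\varepsilon>0$, choose first $k$, and then $n$ in Lemma~\ref{lem:smoothing}, so that
\begin{equation}\label{eq:close}
Z_{t,k}\circ X_t^n-Y_t,\qquad X_t^n-X_t,\qquad \partial_\theta X_t^n-\partial_\theta X_t
\end{equation}
have norm at most $\varepsilon$ for all $(t,s,\theta)$. By Lemma~\ref{lem:standard}, the contact form
$\widehat\eta_t=\eta(\mu_t,k,h_t^n)$ is standard. Its pullback under $\Phi_t^n$ is a positive multiple of
the smooth form
\[
\sigma_t=\ip{Z_{t,k}\circ X_t^n}{dX_t^n}
\]
on $T$. In the rest of the proof, all constants are independent of $\varepsilon$, $k$, $n$ and $t$.

\emph{Step 3: a closed integral curve.}
For small $\varepsilon$, \eqref{eq:close} gives $\sigma_t(\partial_\theta)\ge b/2$. The coefficient
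$\sigma_t(\partial_s)$ is bounded, by Lemma~\ref{lem:smoothing}(ii). So the integral curves of
$\ker\sigma_t$ are graphs over the $s$-axis with bounded slope. Let $\theta=\vartheta_t(s)$ be the one with
$\vartheta_t(0)=0$. The number $\vartheta_t(1)$ depends continuously on $t$. Along this curve, for
$0\le s\le1$,
\[
0=\int\sigma_t=\int\ip{Y_t}{dX_t^n}+O(\varepsilon)=\int\ip{Y_t}{dX_t}+O(\varepsilon).
\]
The last equality follows by integration by parts, since $Y_t$ is uniformly Lipschitz along the curve.
By \eqref{eq:holonomy},
\[
\psi_t(0,\vartheta_t(1))=-A_t+O(\varepsilon).
\]
As $A_0>0>A_1$, for small $\varepsilon$ we get $\vartheta_0(1)<0<\vartheta_1(1)$. Hence $\vartheta_t(1)=0$
for some $t$. For this $t$ the function $\vartheta_t$ is periodic.

\emph{Step 4: the contradiction.}
For this $t$ and a small $\delta>0$, consider the closed curves
\[
\Gamma(s)=\Phi_t^n(s,\vartheta_t(s)),\qquad \Gamma'(s)=\Phi_t^n(s,\vartheta_t(s)+\delta).
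\]
The curve $\Gamma$ is tangent to $\ker\widehat\eta_t$. The curve $\Gamma'$ is its push-off in a transverse
direction, since $\sigma_t(\partial_\theta)>0$. Scale $\vartheta_t$ to zero, and then deform the embedding
$\Phi_t^n$ to the inclusion $\Phi_0^n$. This is a smooth isotopy of the link $\Gamma\cup\Gamma'$ to the
boundaries of the disjoint embedded discs $x(\Delta)$ and $x(\Delta)e^{\ii\delta}$. So $\Gamma$ is an unknot,
and its linking number with $\Gamma'$ is zero. This contradicts Theorem~\ref{th:bennequin}.
\end{proof}

\section{General circle fibrations}
\label{sec:general}

\begin{theorem}\label{th:area}
A connected topological surface of pairwise linked circles has M\"obius area at most $2\pi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal}, the surface is a coherent family over a connected open set $B\subset S^2$.
After removing one point, $B$ is an increasing union of compact connected domains with smooth
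non-empty boundary. So it suffices to prove that $\int_D|\Omega|\le2\pi$ for one such domain $D$.
We use the notation of Section~\ref{sec:loops}, and write $\Omega_t$ for the pullback of $\Omega$ under
$u\mapsto\Pi_t(u)$.

First apply Lemma~\ref{lem:action} to discs $\Delta\subset D$. By Stokes' formula it gives
$\int_\Delta\Omega_1\ge0$ for all of them. Hence $\Omega_1\ge0$ almost everywhere, and
$\int_D|\Omega|=\int_D\Omega_1$.

Since $D$ is connected, the closure of $S^2\setminus D$ is a union of disjoint smooth discs
$\Delta_1,\dots,\Delta_N$. Choose smooth sections $x_j$ of the Hopf map over $\Delta_j$ and $x_D$ over $D$.
The latter exists because $D\ne S^2$. Consider
\[
F(t)=\int_D\Omega_t+\sum_{j=1}^N A_t(x_j(\partial\Delta_j))
=\sum_{j=1}^N\Big(A_t(x_j(\partial\Delta_j))-A_t(x_D(\partial\Delta_j))\Big),
\]
where the second equality is Stokes' formula. The function $F$ is continuous. Along $\partial\Delta_j$, the
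sections $x_j$ and $x_D$ define two positive orthonormal bases of the same planes $\Pi_t(u)$. The
difference of the two actions is the total change of the angle between these bases, so it lies in
$2\pi\Z$. Therefore $F$ is constant. Its value at $t=0$ is one half of the area of $S^2$, which is $2\pi$.
Applying Lemma~\ref{lem:action} to the discs $\Delta_j$, we conclude that
\[
\int_D\Omega_1=2\pi-\sum_{j=1}^N A_1(x_j(\partial\Delta_j))\le2\pi. \qedhere
\]
\end{proof}

\begin{theorem}\label{th:main}
Let $M$ be the Euclidean, spherical or hyperbolic $3$-space of any constant curvature. If a connected open set
$U\subset M$ is continuously fibered by circles of length $2\pi r$, then
\[
\vol U\le2\pi^2r^3 .
\]
The bound is attained whenever $M$ contains a circle of this length. In particular, the largest volume
of a connected open subset of $\R^3$ fibered by unit circles is $2\pi^2$.
\end{theorem}

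\begin{proof}
By Lemma~\ref{lem:linked}, the base is a connected surface of pairwise linked circles. It has a locally
Lipschitz parametrization by Lemma~\ref{lem:normal}. Lemma~\ref{lem:volume} and Theorem~\ref{th:area} give
$\vol U\le\pi r^3\cdot2\pi$. Equality holds in Examples~\ref{ex:hopf} and \ref{ex:horn}.
\end{proof}

\section{Fibrations by unit spheres}
\label{sec:higher}

Continuous fibrations by round $n$-spheres of radius $1$ are defined in the same way as for circles.
Question~1.3 of \cite{AFHP} asks whether, for a given $n$, some open subset of some $\R^d$ has such a
fibration, and what the least possible $d$ is. Given the results of that paper, one elementary example
completes the answer.

\begin{theorem}\label{th:higher}
Let $n\ge1$. The least $d$ such that a non-empty open subset of $\R^d$ is continuously fibered by unit
$n$-spheres is $2n+1$ for $n=1,3,7$, and $2n+2$ for all other $n$.
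\end{theorem}

\begin{proof}
By \cite[Theorem~1.2 and Section~3]{AFHP}, $d\ge2n+1$ is necessary, and $d=2n+1$ is possible exactly for
$n=1,3,7$. It remains to give an example in $\R^{2n+2}$. For $0<\rho<1$ and $c\in\R^{n+1}$, the set
\[
\Big\{\big(\rho z,\ c+\sqrt{1-\rho^2}\,z\big)\ \Big|\ z\in\R^{n+1},\ |z|=1\Big\}
\]
is a unit $n$-sphere, because $z\mapsto(\rho z,\sqrt{1-\rho^2}\,z)$ is a linear isometry. It lies in the open set
\[
U=\{(y,y')\in\R^{n+1}\times\R^{n+1}\mid 0<|y|<1\}.
\]
A point $(y,y')\in U$ lies on exactly one of these spheres, namely the one with $\rho=|y|$ and
$c=y'-\sqrt{1-|y|^2}\;y/|y|$. These parameters depend smoothly on the point.
\end{proof}

For $n=1$, the set $U\subset\R^4$ is connected and has infinite volume. So Theorem~\ref{th:main} has no
analogue for unit circles in $\R^d$ with $d\ge4$.

\section{Conclusions}
\label{sec:conclusions}

The volume swept by disjoint circles of equal length is a constant multiple of a M\"obius invariant
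area. For pairwise linked circles, this area is controlled by the contact topology of the $3$-sphere.
The following results were obtained:
\begin{itemize}
\item[(i)] a connected surface of pairwise linked circles has M\"obius area at most $2\pi$, the value for the
Hopf fibration;
\item[(ii)] in all three geometries of constant curvature, the largest volume of a connected open set
fibered by circles of length $2\pi r$ is $2\pi^2r^3$, so Asimov's horn torus is optimal;
\item[(iii)] fibrations by unit $n$-spheres exist for every $n\ge1$, and they first appear in dimension
$2n+2$ unless $n=1,3,7$.
\end{itemize}
We have not classified the domains for which equality holds in (ii). The corresponding volume problems for
unit $3$-spheres in $\R^7$ and unit $7$-spheres in $\R^{15}$ are not treated here. Continuity is essential in
our arguments, and they do not decide whether $\R^3$ has a Borel partition into unit circles
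\cite{Fatalini}.

\begin{thebibliography}{99}

\bibitem{AFHP}
D.~Asimov, F.~Frick, M.~Harrison, and W.~Pegden.
Unit sphere fibrations in Euclidean space.
{\em Proc. Edinburgh Math. Soc.}, 67, 2024. Numbering as in arXiv:2210.13981.

\bibitem{BeckerGeiges}
T.~Becker and H.~Geiges.
The contact structure induced by a line fibration of $\R^3$ is standard.
{\em Bull. London Math. Soc.}, 53, 2021. arXiv:1905.03169.

\bibitem{Bennequin}
D.~Bennequin.
Entrelacements et \'equations de Pfaff.
{\em Ast\'erisque}, 107--108:87--161, 1983.

\bibitem{Cobb}
J.~Cobb.
Nice decompositions of $\R^n$ entirely into nice sets are mostly impossible.
{\em Geom. Dedicata}, 62:107--114, 1996.

\bibitem{ConwayCroft}
J.~H. Conway and H.~T. Croft.
Covering a sphere with congruent great-circle arcs.
{\em Proc. Cambridge Philos. Soc.}, 60:787--800, 1964.

\bibitem{Fatalini}
A.~Fatalini.
Partitions of $\R^3$ into unit circles with no well-ordering of the reals.
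arXiv:2501.03131, 2025.

\bibitem{Geiges}
H.~Geiges.
{\em An Introduction to Contact Topology}.
Cambridge University Press, 2008.

\bibitem{Gluck}
H.~Gluck.
Great circle fibrations and contact structures on the 3-sphere.
arXiv:1802.03797, 2018.

\bibitem{GluckWarner}
H.~Gluck and F.~W. Warner.
Great circle fibrations of the three-sphere.
{\em Duke Math. J.}, 50:107--132, 1983.

\bibitem{Harrison}
M.~Harrison.
Contact structures induced by skew fibrations of $\R^3$.
{\em Bull. London Math. Soc.}, 51, 2019. arXiv:1904.00405.

\bibitem{HertrichJeromin}
U.~Hertrich-Jeromin.
{\em Introduction to M\"obius Differential Geometry}.
Cambridge University Press, 2003.

\bibitem{McShane}
E.~J. McShane.
Extension of range of functions.
{\em Bull. Amer. Math. Soc.}, 40:837--842, 1934.

\bibitem{Szulkin}
A.~Szulkin.
$\R^3$ is the union of disjoint circles.
{\em Amer. Math. Monthly}, 90:640--641, 1983.

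\end{thebibliography}

\end{document}
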